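\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\Qp{{\mathbb Q}_p}
\def\Zp{{\mathbb Z}_p}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\bU{{\mathbf U}}
\def\bV{{\mathbf V}}
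\def\bH{{\mathbf H}}
\def\RG{{\mathrm R}\Gamma}
\let\eps\varepsilon
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\length}{length}
\font\tencyr=wncyr10
\def\sha{\text{\tencyr X}}

\begin{document}

\title{The $p$-adic Birch--Swinnerton-Dyer formula modulo squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ a prime. The $p$-parity theorem is
the Birch--Swinnerton-Dyer rank formula for Selmer groups, taken modulo~2.
We extend it from the order of vanishing to the $p$-adic leading coefficient,
taken modulo squares. We prove that the $p$-adic analytic orders of the
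Tate--Shafarevich groups of $E$ and of a quadratic twist multiply to a square,
if the twist is trivial at 2, $p$ and the bad primes. Nothing is assumed about
the rank, the prime, the reduction or the Galois image. Given the
Birch--Swinnerton-Dyer formula in rank zero, which has recently been announced,
each of the two orders is a square. It is non-zero precisely when the main
conjecture holds at the trivial character. At odd primes of good ordinary
reduction this gives the Mazur--Tate--Teitelbaum formula modulo squares in
every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

For an elliptic curve $E/\Q$, the Birch--Swinnerton-Dyer conjecture predicts
an order of vanishing and a leading coefficient. T.~and V.~Dokchitser
\cite[Thm.~1.4]{DD} proved the first prediction modulo~2, with the
$p^\infty$-Selmer rank standing in for the Mordell--Weil rank:
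$$
  (-1)^{\rk_p(E)}=w(E)\qquad\text{for all $E/\Q$ and all $p$.}
$$
For a power series over $\Qp$, the parity of the order of vanishing is one half
of its class modulo squares. The other half is the leading coefficient modulo
squares, and this is what we study. At a prime of good ordinary reduction,
with unit root $\alpha$, the expected answer comes from

\begin{conjecture}[Mazur--Tate--Teitelbaum \cite{MTT}]\label{mtt}
If $E(\Q)$ has rank $r$, then
$$
  \frac{L_p^{(r)}(E,1)}{r!}=(1-\alpha^{-1})^2\,
  \frac{|\sha(E)|\,c(E)\Reg_p(E)}{|E(\Q)_{\rm tors}|^2}\>.
$$
\end{conjecture}

One can ask the same question at any prime, and without assuming that $\sha$
is finite or that the $p$-adic height is non-degenerate. A Coleman map $\phi$
(see \S\ref{ssreg}) turns Kato's zeta element into a $p$-adic $L$-function
$L(E,\phi)\in\Qp[[s-1]]$. It also defines a Selmer complex, whose determinant
$$
  \Reg(E,\phi)=(\text{$p$-adic regulator})\cdot(s-1)^{\rk_p(E)}+\ldots
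$$
is well defined up to squares. By Kato's work, $L(E,\phi)$ is
$c(E)\Reg(E,\phi)$ times a power series. The constant term $\cS_p(E)$ of this
series does not depend on~$\phi$. It is the $p$-adic analytic order of $\sha$,
up to squares. As the order of a finite $\sha$ is a square, one expects

\begin{conjecture}\label{sqconj}
$\cS_p(E)$ is a non-zero square in $\Qp$, and so
$$
  L(E,\phi)\equiv c(E)\Reg(E,\phi)\pmod{\Qp((s-1))^{*2}}\>.
$$
\end{conjecture}

Our main result compares $E$ with its quadratic twists $E^D$.

\begin{theorem}\label{ithmtwist}
Let $E/\Q$ be any elliptic curve, $N$ its conductor and $p$ any prime. Let $D$
be the discriminant of a quadratic field in which all primes dividing $2Np$
split. Then $\cS_p(E)\,\cS_p(E^D)$ is a square in $\Qp$. If it is non-zero,
then $\rk_p(E)+\rk_p(E^D)$ is even for $D>0$ and odd for $D<0$.
\end{theorem}

There is always such a $D$ with $L(E^D,1)\ne0$, and then $\cS_p(E^D)$ is the
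classical analytic order of $\sha(E^D)$. So the theorem reduces a $p$-adic
question in arbitrary rank to one about a single rational number in rank zero.
That number is a square by the Birch--Swinnerton-Dyer formula for curves over
$\Q$ of Selmer corank at most one, the main result of the preprint \cite{OAI}.
With this input, which we use nowhere else, we obtain

\begin{theorem}\label{ithmsquare}
For all $E/\Q$ and all primes $p$, the number $\cS_p(E)$ is a square in~$\Qp$.
Conjecture \ref{sqconj} holds if and only if Kato's main conjecture for $E$
holds at the trivial character.
\end{theorem}

\begin{corollary}\label{icorord}
Conjecture \ref{sqconj} holds at every odd prime of good ordinary reduction.
If moreover $\sha(E)$ is finite, then Conjecture \ref{mtt} holds up to a factor
in $\Qp^{*2}$.
\end{corollary}

Whenever $\cS_p(E)\ne0$, the last sentence of Theorem \ref{ithmtwist} gives
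back the $p$-parity theorem, which our proof does not use. We do not prove that
$\cS_p(E)\ne0$ in general, and the corollary takes this from the literature on
the main conjecture. Nor do we say anything about the complex leading term in
rank at least~2.

The idea is to approximate the newform $f$ of $E$ by newforms $g_n$ of higher
level and Selmer rank zero. Their coefficients must lie in $\Zp$ itself, since
a quadratic extension of $\Qp$ could erase the square class that we are after.
In outline, the proof runs as follows.

\begin{example}
Suppose $E$ has no complex multiplication, $\rk_p(E)=2$, and $D>0$ has
$L(E^D,1)\ne0$.

\noindent
(i) There are newforms $g_n\to f$ with coefficients in $\Zp$, which have split
multiplicative reduction at two new primes $\ell_n,\ell'_n$ and non-split
reduction at a few others (Thm.~\ref{approx}). We take $\ell_n,\ell_n'$ to be
inert in $\Q(\sqrt D)$, and such that reduction at them detects the Selmer
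group of $E$.

\noindent
(ii) The zeta elements and the Selmer complexes of the $g_n$ converge. Letting
$s\to1$ and $n\to\infty$ in the two possible orders (Prop.~\ref{limit}), we find
$$
  \cS_p(E)\,\cS_p(E^D)=\lim_{n}\>\>\square\cdot
  \frac{\sqrt D\,L(g_n,1)\,L(g_n,\chi_D,1)}
       {\Omega_{g_n}^2\,c_{\ell_n}(g_n)\,c_{\ell'_n}(g_n)}\>,
$$
where $c_\ell(g)$ is a Tamagawa number, defined through the monodromy at $\ell$.

\noindent
(iii) Every term on the right is a square, by Gross's formula and the bad
reduction of Shimura curves (Prop.~\ref{gross}).
\end{example}

In \S\ref{szeta} we define $\cS_p(E)$ and state Theorem \ref{ithmtwist} for
newforms (Thm.~\ref{main}). Step (i) is carried out in \S\ref{slevel},
step (iii) in \S\ref{sgross} and step (ii) in \S\ref{slimit}. Curves with
complex multiplication need two rounds of approximation, the first of which
removes the complex multiplication. We return to elliptic curves in
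\S\ref{ssell}.

\smallskip

We close with a comparison with other work. The $p$-parity theorem of \cite{DD}
completed results of Monsky, Nekov\'a\v r, Kim and others. It has since been
extended to totally real fields, the last case being due to Green and Maistret
\cite{GM}, and the parity conjecture for elliptic curves over number fields
follows from finiteness of $\sha$ \cite{DD2}. Proofs of this finiteness and of a
rank formula have been announced, see the account in \cite{Geh}; we do not use
them. As for leading terms, Conjecture \ref{mtt} follows from the classical
formula in analytic rank at most one \cite{PR}. In higher rank, the main
conjecture gives it, and its analogue for zeta elements, up to an unspecified
$p$-adic unit \cite{Sch,BKS}. It is the square class of this unit that we
determine. Over function fields, central values of symplectic $L$-functions
were computed modulo squares by Abdurrahman and Venkatesh \cite{AV}.

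Several of our tools are borrowed. Lowering the Selmer rank by raising the
level is the method of Bertolini--Darmon \cite{BD} and W.~Zhang \cite{Zha}. The
auxiliary primes of Lemma \ref{kill} are Ramakrishna's \cite{Ram}; for $p\ge5$
and large residual image they were used to produce newforms with prescribed
coefficient ring in \cite{KR,CP}. Ultrafilter limits as a way around residual
hypotheses go back to Scholze and Pan, and we follow \cite{NT,Swe}. Congruences
between zeta elements are studied in \cite{Nak}, and Lemma \ref{rt} is a version
modulo squares of the work of Ribet and Takahashi \cite{RT,Tak}.

\begin{notation}
We fix $\bar\Q\subset\C$ and $\bar\Q\subset\bar\Q_p$, write $\iota$ for complex
conjugation, and take $\sqrt D=i\sqrt{|D|}$ for $D<0$. A \emph{newform} has
weight 2, trivial character and coefficients in $\Zp$, unless we say otherwise.
An integer $D$ is \emph{admissible} for a newform of level $M$ if it is 1 or the
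discriminant of a quadratic field in which all primes dividing $Mp$ split.

\smallskip
\begin{tabular}{ll}
$c(E)$, $w(E)$ & product of the Tamagawa numbers, global root number.\\
$\Omega(E)$ & $\int_{E(\R)}|\omega|$, for a N\'eron differential $\omega$.\\
$G_S$ & Galois group of $\Q$ with ramification in $S\cup\{\infty\}$.\\
$r(U)$ & $\dim H^1_f(\Q,U)$; thus $r(V_pE)=\rk_p(E)$.\\
$\Gamma$, $\Lambda$ & group of the cyclotomic $\Zp$-extension, and $\Zp[[\Gamma]]$.\\
$R$ & $\Qp[[X]]$ with $X=s-1$, a $\Lambda$-algebra via
      $\langle\chi_{\rm cyc}\rangle^X$.\\
$\bU$, $\bU_R$ & cyclotomic deformations $U\otimes\Lambda$ and $U\otimes R$ of $U$.\\
$x\sim y$ & $x\in y\cdot\Qp^{*2}$. The set of squares $\Qp^2$ includes $0$.
\end{tabular}
\smallskip

\noindent
An unspecified factor $\pm1$ is always a \emph{universal} sign. It is fixed by
the conventions for cup products, connecting maps and the like, and is the same
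for all $p$, all forms and all auxiliary primes. We only need the product of
these signs, and find it in \S\ref{ssell}.
\end{notation}

\section{BSD-quotients from zeta elements}\label{szeta}

\subsection{Determinants}\label{ssdet}

Let $C$ be a complex of finite free modules, in degrees $\ge0$, over a local
ring with maximal ideal $\fm$. Write $\bar C=C/\fm C$. Splitting off acyclic
summands gives a \emph{minimal model} of $C$, whose differentials vanish modulo
$\fm$ and whose terms have ranks $\dim H^i(\bar C)$.

Suppose $\bar C$ has cohomology only in degrees 1 and 2, of the same dimension,
and that bases of both groups are given. The minimal model is then a square
matrix, and we write $\det C$ for its determinant. It is well defined up to
$1+\fm$ and commutes with local homomorphisms. We write $\doteq$ for equality up
to $1+\fm$.

\subsection{Review of Kato's theorem}\label{sskato}

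Let $h$ be a newform of level $M$, and $V_h\subset V_pJ_0(M)$ its eigenspace.
It is two-dimensional and absolutely irreducible, and we fix a non-zero
alternating form $\psi:V_h\times V_h\to\Qp(1)$. The basis $(e^{2\pi i/p^n})_n$
of $\Zp(1)$ identifies $V_h$ with a subspace of $H^1(X_0(M)(\C),\Qp)$. Let
$V_h^+$ and $V_h^-$ be its parts under the complex conjugation of $X_0(M)(\C)$.

For a non-zero $\gamma\in V_h^\pm$ rational over the Hecke field, define
$\Omega_\gamma$ by $[2\pi i\,h\,dz]^\pm=\Omega_\gamma\gamma$. If $\eta$ is a
Dirichlet character of the same sign, $L(h,\eta,1)/\Omega_\gamma$ is algebraic
and linear in $\gamma$. We extend it to all of $V_h^\pm$ by linearity. A
subscript $S$ on an $L$-function removes the Euler factors at $S$.

\begin{theorem}[Kato {\cite[Thms.~12.4, 12.5]{Kat}}]\label{kato}
Let $D$ be admissible, $U=V_h\otimes\chi_D$ and $0\ne\gamma\in V_h^{\sgn D}$.
Put $\bH^i=H^i(\Z[1/p],j_*\bU)$.
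\begin{enumerate}
\item Over $\Lambda[1/p]$, the module $\bH^1$ is free of rank one and $\bH^2$
is torsion.
\item For every finite set of primes $S\ni p$ there is a unique
$z_S=z_S(h,D,\gamma)$ in $\bH^1$ whose specialisation at each character $\eta$
of $\Gamma$ of finite order has dual exponential
$(L_S(h,\chi_D\eta,1)/\Omega_\gamma)\,h$. Its localisation at $p$ is not torsion.
\item At every maximal ideal of $\Lambda[1/p]$ outside the support of
$H^2(\Qp,\bU)$,
$$
  \length\bH^2\le\length\,(\bH^1/z_{\{p\}})\>.
$$
\end{enumerate}
\end{theorem}

The class $z_S$ is $z_{\{p\}}$ times Euler factors. The \emph{main conjecture at
the trivial character} asserts equality in (3) at the augmentation ideal.

\subsection{Regulators and the quotient $u$}\label{ssreg}

By purity, $H^i(\Q_q,U)=0$ for all $i$ if $q\ne p$, and for $i\ne1$ if $q=p$. So
$H^1(\Qp,\bU_R)$ is free of rank 2 over $R$. It does not depend on $D$. Also,
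$\bH^i\otimes R=H^i(G_S,\bU_R)$ if $S$ contains the primes dividing $MpD$.

\begin{definition}
A \emph{Coleman map} is an $R$-linear map $\phi:H^1(\Qp,\bU_R)\to R$ whose
reduction $\bar\phi$ has the line $H^1_f(\Qp,U)$ as its kernel. Its Selmer
complex $C=C(U,\phi)$ is the mapping fibre of
$$
  \RG(G_S,\bU_R)\longrightarrow H^1(\Qp,\bU_R)[-1]
  \stackrel{\phi}{\longrightarrow}R[-1]\>.
$$
We have $H^1(\bar C)=H^1_f(\Q,U)$. The cup product for $\psi$ identifies
$H^2(\bar C)$ with its dual \cite[Thm.~6.3.4]{Nek}, and the other groups vanish.
We set $\Reg(U,\phi)=\det C$, computed in dual bases. It is well defined up to
the square of a unit of $R$.
\end{definition}

\begin{lemma}\label{defu}
There is $u=u(h,D,\gamma)\in\Qp$, unique up to $\Qp^{*2}$, such that
$$
  \phi(z_{\{p\}})=(u+O(X))\cdot\Reg(U,\phi)
$$
for all Coleman maps $\phi$ with a given reduction $\bar\phi$. It is non-zero if
and only if the main conjecture holds at the trivial character.
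\end{lemma}

\begin{proof}
By Theorem \ref{kato}(1), the minimal model of $\RG(G_S,\bU_R)$ is a matrix
$A:R^{k+1}\to R^k$ of rank $k$. Its signed maximal minors form a vector
$\kappa\ne0$ in the kernel, so $z_{\{p\}}=v\kappa$ for some $v\in R[1/X]$. The
two lengths in Theorem \ref{kato}(3) are the valuations of the vectors $\kappa$
and $z_{\{p\}}$. Hence $v\in R$, and it is a unit exactly when they are equal.

The complex $C$ is given by $A$ with the row $\phi$ added, a matrix of
determinant $\phi(\kappa)$. So $\phi(\kappa)\doteq e\Reg(U,\phi)$, where
$e\in\Qp^*$ depends only on $\bar C$ and the bases. Take $u=e\,v(0)$. It is
unique because $\phi(z_{\{p\}})\ne0$ for some $\phi$.
\end{proof}

Write $u_S$ for the same quotient formed with $z_S$. Suppose that $S$ consists
of the primes dividing $D$ and of primes split in $\Q(\sqrt D)$. The Euler
factors at the latter are the same for both twists, so
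\begin{equation}\label{euler}
  u_S(h,1,\gamma)\,u_S(h,D,\gamma')\sim u(h,1,\gamma)\,u(h,D,\gamma')
  \prod\nolimits_{q|D}\tfrac{q+1-a_q(h)}{q}\>,
\end{equation}
and likewise for the central $L$-values.

\begin{definition}
For an elliptic curve $E/\Q$ let $U=V_pE$, with the Weil pairing. Let $\bar\phi$
be the coefficient of $\omega$ in $\exp^*$, and define $\gamma$ by
$[\omega]^+=\Omega(E)\gamma$. Let $P$ be the value of $L_{\{p\}}(E,s)/L(E,s)$ at
$s=1$. We set
$$
  L(E,\phi)=\frac{\phi(z_{\{p\}})}{P},\qquad \Reg(E,\phi)=\Reg(U,\phi),\qquad
  \cS_p(E)=\frac{u}{P\,c(E)}\>.
$$
\end{definition}

If $L(E,1)\ne0$, then $r(U)=0$ and $\cS_p(E)\sim L(E,1)/\Omega(E)c(E)$.

\begin{remark}\label{ordinary}
Let $p$ be odd, good and ordinary. A multiple $\phi$ of the usual Coleman map
has the ordinary local condition as its kernel, and satisfies
$L_p(E,s)=(1-\alpha^{-1})^2L(E,\phi)$ \cite[Thm.~16.6, \S17]{Kat}. The linear
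term of the minimal model of $C$ is the $p$-adic height pairing, up to a
universal sign \cite[\S11.3]{Nek}. We fix the sign of the cup product, for all
forms and primes at once, so that the two agree. The height is normalised as
Conjecture~\ref{mtt} requires. That is, in analytic rank one Perrin-Riou's
formula \cite{PR} reads
\begin{equation}\label{pgz}
  L_p'(E,1)=(1-\alpha^{-1})^2\Reg_p(E)\,\frac{L'(E,1)}{\Omega(E)\Reg_\infty(E)}\>.
\end{equation}
\end{remark}

Here is the result that we prove in \S\S\ref{slevel}--\ref{slimit}. Put
$\delta=0$ if $D>0$ and $\delta=1$ if $D<0$.

\begin{theorem}\label{main}
Let $f$ be a newform that either has no complex multiplication or comes from an
elliptic curve, and let $D\ne1$ be admissible. Let $\gamma_1\in V_f^+$ and
$\gamma_D\in V_f^{\sgn D}$ be non-zero, and equal if $D>0$. Then, using the same
$\bar\phi$ for both twists,
$$
  \sqrt D\>u(f,1,\gamma_1)\,u(f,D,\gamma_D)\>\in\>
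  \bigl(\pm\psi(\gamma_1,\gamma_D)\bigr)^{\delta}\cdot\Qp^2\>.
$$
If the left-hand side is non-zero, then
$r(V_f)+r(V_f\otimes\chi_D)\equiv\delta\pmod 2$.
\end{theorem}

\section{Level raising with coefficients in $\Zp$}\label{slevel}

Fix $f$ and $D$ as in Theorem \ref{main}. Let $N$ be the level, $S$ the set of
primes dividing $NpD$, and $\chi=\chi_D$. Write $\rho$ for the representation on
$V=V_f$, and $W=\ad^0V$. As $\chi$ ramifies at a prime where $\rho$ does not,
the image $\cG$ of $(\rho,\chi)$ is $\rho(G_\Q)\times\{\pm1\}$.

If $f$ has no complex multiplication, then $\rho(G_\Q)$ is open in $\GL(V)$
\cite{Rib1}, so $W$ is irreducible. Otherwise $W=\Qp J\oplus J^\perp$ with both
summands irreducible, where $J$ is a complex multiplication of trace zero. In
both cases
\begin{equation}\label{adjoint}
  H^1_f(\Q,W)=0\>.
\end{equation}
In the first case this is the theorem of Newton and Thorne \cite{NT}, which
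holds for all $p$. In the second, it holds for $\Qp J$ because class groups are
finite. It holds for $J^\perp$ by \cite[Thm.~14.2]{Kat}, since this is a
non-central critical twist of the representation of a form of weight~3.

\subsection{Cohomology in the limit}\label{sslim}

Fix a non-principal ultrafilter on $\mathbb N$. Limits in $n$ and the words
``almost all $n$'' refer to it. Every sequence in a compact space then has a
limit.

\begin{definition}
An \emph{auxiliary prime} $\fl$ is a sequence of primes $\ell_n\notin S$, with
chosen Frobenius elements, such that $\chi(\fl)=\chi(\ell_n)$ is constant and
$\sigma_\fl=\lim\rho(\Frob_{\ell_n})$ has eigenvalues $\eps_\fl$ and
$\eps_\fl a_\fl$. Here $\eps_\fl\in\{\pm1\}$ is part of the data, and
$a_\fl=\lim\ell_n\in\Zp^*$ must differ from 1. We write $V^\fl$ for the
$\eps_\fl a_\fl$-eigenline and $\fn_\fl=\Hom(V/V^\fl,V^\fl)\subset W$.
\end{definition}

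By the Weil bound, $\ell_n\to\infty$. We often drop the index and write $\ell$,
and we let $\tau_\ell$ be an element of inertia that maps to the basis of
$\Zp(1)$. In a finite set $Q$ of auxiliary primes, the $\ell_n$ are taken to be
distinct for each $n$. We write $m_n$ for their product and $S_n$ for their
union with $S$.

Let $G$ be $G_{S_n}$ or a decomposition group, and $L$ a $G$-module that is
finite free over $\Zp$ or $\Lambda$. Applying $\Hom_G(-,L)$ to a minimal
projective resolution of $\Zp$ represents $\RG(G,L)$ by finite free modules.
This is functorial in $L$ and commutes with reduction modulo $p^j$. The ranks
are sums of dimensions of the cohomology groups of the residual constituents of
$L$, and these are bounded in $n$ since $|S_n|$ is constant. So we may take the
limit of the matrices.

For a representation $U$ of $\cG$ with a lattice $L$, the cohomology of the limit
complex with $p$ inverted is denoted by $H^i(G_{S\cup Q},U)$, or by $H^i(\fl,U)$
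in the local case. Equivalently, one takes the ultraproduct of the finite groups
$H^i(G,L/p^j)$, passes to the inverse limit in $j$ and inverts $p$. These
operations are exact, so inflation-restriction, local duality and Poitou--Tate
duality remain true (cf.\ \cite{Swe}). A class in $H^1$ is represented by a
bounded sequence of continuous cochains $\xi_n$ with $d\xi_n\to0$ uniformly.

Let $U$ be $V$, $V\otimes\chi$, $W$ or $W(1)$. The limit of the Frobenius
elements acts semisimply on $U$, and we write $U[a]$ for its $a$-eigenspace. As
$a_\fl\ne1$, evaluation at Frobenius and at $\tau_\ell$ gives
\begin{equation}\label{local}
  H^1(\fl,U)=H^1(\fl,U[1])\oplus H^1(\fl,U[a_\fl])\cong U[1]\oplus U[a_\fl]\>.
\end{equation}
The first summand consists of the unramified classes.

\subsection{Choice of primes}

\begin{lemma}\label{cheb}
Let $\sigma\in\cG$. For $i=1,2$, let $U_i$ be one of $V$, $V\otimes\chi$, $W$,
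$W(1)$, let $\xi_i\in H^1(G_{S\cup Q},U_i)$, and let $\beta_i$ be a
$\sigma$-invariant linear form on $U_i$. Suppose $U_i$ has an irreducible summand
$U_i'$ with infinite image on which both $\beta_i$ and the component of $\xi_i$
are non-zero. Then there are primes $\ell_n\notin S_n$ with
$\Frob_{\ell_n}\to\sigma$ in $\cG$ and
$\beta_i(\lim\xi_{i,n}(\Frob_{\ell_n}))\ne0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $\cN$ be the kernel of $G_\Q\to\cG$. The map
$\Xi_i:(\nu_n)\mapsto\lim\xi_{i,n}(\nu_n)$ is a homomorphism
$\cN^{\mathbb N}\to U_i$ with $\cG$-stable image.

Its projection to $U'_i$ is non-zero. Otherwise, for every $j$ and almost all
$n$, this component of $\xi_{i,n}$ would come from $H^1(\cG,L/p^j)$, with $L$ a
lattice in $U_i'$. These groups have bounded exponent. Indeed, the Lie algebra
of $\cG$ is reductive and acts on $U'_i$ semisimply without invariants, so
$H^*(\cG,L)$ is finite. The component of $\xi_i$ would then be zero.

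The summands of $U_i$ are pairwise non-isomorphic, so the span of the image of
$\Xi_i$ contains $U_i'$, and $\beta_i\Xi_i\ne0$. Lift $\sigma$ to $G_\Q$. The
sequences with $\beta_i(\lim\xi_{i,n}(\nu_n\sigma))=0$ form at most one coset of
a subgroup of infinite index, and two such cosets cannot cover a group. Take a
sequence outside both. By Chebotarev's theorem we can choose $\Frob_{\ell_n}$ as
close to $\nu_n\sigma$ as we like.
\end{proof}

Let $\Sel(Q)\subset H^1(G_{S\cup Q},W)$ consist of the classes that lie in
$H^1_f$ at the primes in $S$, and in the line $H^1(\fl,\fn_\fl)$ at every
$\fl\in Q$.

\begin{lemma}\label{kill}
Every $Q$ can be enlarged to a non-empty set with $\Sel(Q)=0$ by adding
auxiliary primes with $\sigma_\fl=\rho(\iota)$, $\eps_\fl=-1$ and $\chi(\fl)=1$.
\end{lemma}

\begin{proof}
First add one such prime. Let $\Sel^*(Q)\subset H^1(G_{S\cup Q},W(1))$ be the
dual Selmer group. In the Greenberg--Wiles formula, $p$ contributes $+1$, the
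real place $-1$, and all other terms are zero. So $\dim\Sel(Q)=\dim\Sel^*(Q)$.

Suppose $\xi\in\Sel(Q)$ and $\xi^*\in\Sel^*(Q)$ are non-zero. Let
$\sigma=(\rho(\iota),1)$, and let $\fn$ be the line in $W$ attached to $\sigma$
and $\eps=-1$. We apply Lemma \ref{cheb} to $\xi$ with the form
$\tr(\,\cdot\,\rho(\iota))$, and to $\xi^*$ with the trace pairing against $\fn$.

The hypothesis needs checking only in the case of complex multiplication. By
\eqref{adjoint}, $\xi$ ramifies at some prime of $Q$. Its value on inertia there
is nilpotent, so $\xi$ has a non-zero component in $J^\perp$. This summand
contains $\rho(\iota)$, so the first form is non-zero on it. Next, the
$(-1)$-eigenlines of $\sigma$ in the two summands are spanned by the invertible
elements $J$ and $J\rho(\iota)$. So $\fn$ lies in neither summand, and the
second form is non-zero on both. Both summands of $W(1)$ have infinite image.

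We get a new prime $\fl$ such that $\xi_\fl\ne0$, and $\xi^*_\fl$ pairs
non-trivially with $H^1(\fl,\fn_\fl)$. By reciprocity with $\xi^*$, every class
in $\Sel(Q\cup\{\fl\})$ vanishes at $\fl$. This group is therefore a subspace of
$\Sel(Q)$ that does not contain $\xi$. Now repeat.
\end{proof}

\subsection{The approximating newforms}\label{ssapprox}

Two-dimensional representations of the Weil group of $\Qp$ of bounded conductor
have finitely many restrictions to inertia. So there is a finite extension
$F/\Qp$ over which all $J_0(Nm)$ with $p\nmid m$ are semistable. Call a
representation of $G_{\Qp}$ \emph{good} if it is semistable over $F$, with
Hodge--Tate weights in $\{0,1\}$.

\begin{lemma}\label{liu}
If the matrix coefficients of a representation $U$ of $G_{\Qp}$ are uniform
limits of matrix coefficients of good representations, then $U$ is good.
\end{lemma}

\begin{proof}
Let $L$ be the lattice of $\Zp$-valued matrix coefficients of $U$, with the action
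by translation. Then $U$ embeds in a sum of copies of $L[1/p]$. Inside the
functions $G_{\Qp}\to\Z/p^j$, the module $L/p^j$ is contained in $L'/p^j$, where
$L'$ is the same lattice for some good representation. So every $L/p^j$ is a
quotient of two lattices in a good representation. Liu's theorem \cite{Liu} says
that $L[1/p]$ is then semistable over $F$, with weights in the same range.
\end{proof}

Write $H_n=T_pJ_0(Nm_n)$.

\begin{theorem}\label{approx}
Suppose $\Sel(Q)=0$. For almost all $n$ there is a newform $g_n$ of level
$N'm_n$ with $N'|N$, such that $a_{\ell_n}(g_n)=\eps_\fl$ for $\fl\in Q$ and the
following hold.
\begin{enumerate}
\item Its Galois representation $\rho_n$ can be realised on $V$ so that
$\rho_n(\iota)=\rho(\iota)$ and $\rho_n\to\rho$ uniformly.
\item There are equivariant maps $\pi_n:H_n\to(V,\rho)$ and
$\pi'_n:H_n\to(V,\rho_n)$ with $\|\pi_n-\pi'_n\|\to0$ and
$0<\lim\|\pi_n\|<\infty$.
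\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=|Q|$. We suppress $n$ from the notation.

\emph{Step 1: the Hecke algebra.}
Put $w=\prod_\fl(1-\eps_\fl w_\ell)$, where the $w_\ell$ are the Atkin--Lehner
involutions. The operators $T_q$ with $q\notin S_n$ generate a $\Zp$-algebra on
$wH$. Let $\T$ be its local factor at $f$, and $\lambda:\T\to\Zp$ the character
of $f$. The ring $\T$ is reduced and finite free over $\Zp$. The traces of the
Galois representations of its eigenforms give a continuous function
$t:G_{S_n}\to\T$.

Each of these eigenforms either is unramified at $\ell$, or is new at $\ell$
with $a_\ell=\eps_\fl$. So in each of the representations
\begin{equation}\label{steinberg}
  (\Frob_\ell-\eps_\fl\ell)(\tau_\ell-1)=0=(\tau_\ell-1)(\Frob_\ell-\eps_\fl)\>.
\end{equation}
Fix $\nu_\fl\in G_\Q$ with $\tr(\fn_\fl\,\rho(\nu_\fl))\ne0$, and set
$$
  y_\fl=t(\Frob_\ell)-\eps_\fl(\ell+1),\qquad
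  b_\fl=t(\tau_\ell\nu_\fl)-t(\nu_\fl)\>.
$$
Then $y_\fl b_\fl=0$, $\lambda(b_\fl)=0$ and $\lambda(y_\fl)\to0$.

Over the splitting field of the semisimplified reduction of $\rho$, all these
representations have pro-$p$ image and a bounded number of ramified primes. By
class field theory, their joint image has a bounded number of topological
generators. For $2\times2$ matrices, the trace of any word is a polynomial in the
determinants, their inverses and the traces of products of distinct generators.
We can therefore write $\T$ as a quotient of $\Zp[x_1,\ldots,x_d]$, with $d$
independent of $n$ and every $x_i$ an integral combination of values of
$t-\lambda t$. We include the $y_\fl-\lambda(y_\fl)$ and the $b_\fl$ among the
variables.

We will use Wiles's formula \cite{Wil} for a representation in terms of its
trace. Fix $\nu$ such that $\rho(\nu)$ preserves neither eigenline of
$\rho(\iota)$. Put $A(\sigma)=\frac12(t(\sigma)+t(\iota\sigma))$ and
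$Y(\sigma,\sigma')=A(\sigma\sigma')-A(\sigma)A(\sigma')$, and let
$\varpi=16\,Y(\nu,\nu)\in\T$. Then
$$
  \tilde\rho(\sigma)=\begin{pmatrix}A(\sigma)&Y(\sigma,\nu)/Y(\nu,\nu)\\
  Y(\nu,\sigma)&t(\sigma)-A(\sigma)\end{pmatrix}
$$
has entries in $\varpi^{-1}\T$, and gives the representation of every eigenform
on which $\varpi\ne0$. The number $\lambda(\varpi)$ is non-zero and independent
of $n$. We choose the basis of $V$ in which $\rho=\lambda\tilde\rho$.

\emph{Step 2: the tangent space.}
Take all sequences of polynomials that vanish in $\T$, and let $Z\subset\Qp^d$
be the span of the limits of their differentials at $x=0$. We claim that
\begin{equation}\label{span}
  Z+\langle db_\fl\rangle_{\fl\in Q}=\Qp^d=Z+\langle dy_\fl\rangle_{\fl\in Q}\>.
\end{equation}
Let $v$ be an integral tangent vector killed by $Z$. The derivative along $v$
induces derivations $\T\to\Z/p^{j_n}$ with $j_n\to\infty$. Lift them to
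$\Zp$-linear maps $\partial:\T\to\Zp$, and define $\partial\tilde\rho$ by the
quotient rule. As $\T$ is reduced, the identities that make $\tilde\rho$ a
representation with cyclotomic determinant hold in $\T$ after multiplication by
a fixed power of $\varpi$. So $\partial\tilde\rho\cdot\rho^{-1}$ defines a class
$\xi\in H^1(G_{S\cup Q},W)$.

On $G_{\Qp}$ these cochains converge uniformly, as the group is finitely
generated. The entries of $\partial\tilde\rho$ are matrix coefficients of
$H[1/p]$. By Lemma \ref{liu}, the extension of $V$ by $V$ defined by $\xi$ is de
Rham. By purity, $H^1_g(\Qp,W)=H^1_f(\Qp,W)$, and $H^1(\Q_q,W)=H^1_f(\Q_q,W)$ for
$q\ne p$. So $\xi$ lies in $H^1_f$ at all primes of $S$.

At $\fl\in Q$, the relations \eqref{steinberg} give $\xi(\tau_\ell)\in\fn_\fl$,
and
$$
  db_\fl(v)=\tr(\xi(\tau_\ell)\rho(\nu_\fl)),\qquad
  dy_\fl(v)=\tr(\xi(\Frob_\ell)\sigma_\fl)\>.
$$
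If all $db_\fl(v)$ vanish, $\xi$ is unramified at $Q$, so it is zero by
\eqref{adjoint}. If all $dy_\fl(v)$ vanish, \eqref{local} shows that
$\xi\in\Sel(Q)=0$. In both cases $\partial t\to0$ uniformly, whence $v=0$. This
proves \eqref{span}.

A generic subspace of $Z$ of dimension $d-k$ is a complement to both spans in
\eqref{span}. So there are polynomials $\Phi=(\Phi_1,\ldots,\Phi_{d-k})$ vanishing
in $\T$, such that the Jacobian determinants of $(\Phi,b)$ and of $(\Phi,y)$ at
$0$ have non-zero limits.

\emph{Step 3: two congruent Hecke operators.}
By Hensel's lemma, the system $(\Phi,y)=0$ has a solution $x^0\in\Zp^d$ with
$x^0\to0$. We must show that it is a point of $\T$. Write
$$
  (\Phi,b)=M_b\cdot x,\qquad(\Phi,y)=M_y\cdot(x-x^0)
$$
with polynomial matrices, and define elements of $\T$ by
$$
  e=\det M_b\cdot\prod\nolimits_\fl y_\fl,\qquad
  e'=\det M_y\cdot\prod\nolimits_\fl b_\fl\>.
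$$
The $d$ polynomials $\Psi=(\Phi,(y_\fl b_\fl)_\fl)$ vanish in $\T$. The elements
$e$ and $e'$ are the determinants of matrices that express $\Psi$ through $x$ and
through $x-x^0$. By Cramer's rule,
\begin{equation}\label{eigen}
  x_i\,e=0,\qquad (x_i-x_i^0)\,e'=0\>.
\end{equation}
Modulo $\Psi$, such a determinant does not depend on the matrix (Wiebe's lemma
\cite{Wie}). Indeed, two choices of a row differ by Koszul relations, and these
change the determinant by a combination of the other entries of $\Psi$.

Now write $\Psi(x)-\Psi(x')=M(x,x')(x-x')$. Since $\Psi(0)=\Psi(x^0)=0$, we get
$e=\det M(x,0)$ and $e'=\det M(x,x^0)$ in $\T$. Hence
\begin{equation}\label{close}
  e-e'\in p^{j_n}\T,\qquad j_n\to\infty\>.
\end{equation}

\emph{Step 4: $e$ is not small.}
Let $B:V\to H[1/p]$ be the pullback from $X_0(N)$ followed by $w$, and let $B^t$
be its adjoint for the Weil pairings. The image of $B$ is the $f$-eigenspace of
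$wH[1/p]$, and
$$
  B^tB=\prod\nolimits_\fl2(\ell+1-\eps_\fl a_\ell(f))
      =\prod\nolimits_\fl(-2\eps_\fl\,\lambda(y_\fl))\>.
$$
By \eqref{eigen}, $e$ acts on $wH$ as $\lambda(e)$ times the projector onto this
eigenspace. So
$$
  e=\det M_b(0)\prod\nolimits_\fl(-2\eps_\fl)^{-1}\cdot BB^t,
$$
and the scalar has a non-zero limit.

By Ihara's lemma in Ribet's form \cite{Rib2}, the kernel of
$J_0(M)^2\to J_0(M\ell)$ for $\ell\nmid M$ is a copy of the Shimura subgroup. It
is killed by $T_q-q-1$ for $q\nmid M\ell$ \cite{LO}. So for a fixed $q\notin S$,
the kernel of $J_0(N)^{2^k}\to J_0(Nm)$ is killed by $(T_q-q-1)^k$. As
$a_q(f)\ne q+1$, the elementary divisors of $B$ with respect to a fixed lattice
in $V$ are bounded in $n$. By duality, so are those of $B^t$. The two non-zero
elementary divisors of $ew$ on $H$ are therefore bounded.

\emph{Step 5: conclusion.}
By Step 4 and \eqref{close}, $e'\ne0$ for almost all $n$. By \eqref{eigen},
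$\T e'=\Zp e'$, so $x\mapsto x^0$ defines a character $\lambda':\T\to\Zp$. Let $g$
be its newform. As $\T$ is reduced, $\lambda'(e')\ne0$. So all $\lambda'(b_\fl)$
are non-zero, and $g$ is new at every $\ell$. Since $x^0\to0$, the representation
$\rho_n=\lambda'\tilde\rho$ satisfies~(1).

By Step 4 there are $\iota$-invariant linear forms $\beta:H\to\Zp$ such that
$\beta ew$ does not tend to 0. The $f$-eigenspace of $H[1/p]$ is a sum of copies
of $V$. So there is a unique equivariant $\pi:H\to V$ with first coordinate
$\beta ew$, and its second coordinate is $\beta ew\circ(\nu-\lambda A(\nu))$.
Define $\pi'$ in the same way from $e'$ and $\lambda'$. Then (2) follows from
\eqref{close}.
\end{proof}

\section{Central values and Tamagawa numbers}\label{sgross}

Let $g$ be a newform of level $N'm$, with $m>1$ squarefree and prime to $6N'p$.
For $\ell|m$ and $v\in V_g$ not fixed by inertia at $\ell$, set
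$$
  c_\ell(g)=\psi((\tau_\ell-1)v,v)\in\Qp^*\>.
$$
Up to squares, this is independent of $v$. For a Tate curve with its Weil
pairing it is $\pm$ the Tamagawa number.

Let $d|m$. If $d$ has an odd number of prime factors, take an Eichler order of
level $N'm/d$ in the definite quaternion algebra of discriminant $d$. The
$\Qp$-vector space on its ideal classes has a diagonal pairing, whose weights are
the orders of the unit groups modulo $\pm1$. Let $v_d$ span the $g$-eigenline,
and put $\theta_d=\langle v_d,v_d\rangle$.

If $d$ has an even number of prime factors, let $J_d$ be the Jacobian of the
Shimura curve of discriminant $d$ and level $N'm/d$. The $g$-eigenspace of
$V_pJ_d$ is isomorphic to $V_g$, uniquely up to a scalar. Write $\theta_d\psi$
for the Weil pairing on it. In both cases $\theta_d$ is well defined in
$\Qp^*/\Qp^{*2}$.

\begin{lemma}\label{rt}
If $d$ has an odd number of prime factors, then
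$\theta_d\sim\pm\theta_1\prod_{\ell|d}c_\ell(g)$.
\end{lemma}

\begin{proof}
Let $d'|m$ have an even number of prime factors, and let $\ell|m$. Put
$d''=d'\ell$ if $\ell\nmid d'$, and $d''=d'/\ell$ otherwise. The curve of
discriminant $d'$ is semistable at $\ell$. The edges of its dual graph are the
ideal classes for $d''$, compatibly with the Hecke operators, and their lengths
are the weights. This is the description of Deligne--Rapoport and Buzzard in the
first case, and of Cherednik--Drinfeld in the second; see \cite[\S\S3--4]{Rib3}
and \cite{Tak}.

So the monodromy pairing on the $g$-part of the character group of $J_{d'}$ at
$\ell$ has class $\theta_{d''}$. By \cite[Exp.~IX]{SGA}, this pairing is
$\pm\theta_{d'}\psi((\tau_\ell-1)\,\cdot\,,\,\cdot\,)$. Thus
$\theta_{d''}\sim\pm\theta_{d'}c_\ell(g)$. Now add the primes of $d$ one at a time.
\end{proof}

\begin{proposition}\label{gross}
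Let $D\ne1$ be a fundamental discriminant prime to $m$, such that the primes
dividing $N'$ split in $\Q(\sqrt D)$. Let $\gamma_1,\gamma_D\in V_g$ be as in
Theorem \ref{main}, and suppose $L(g,1)L(g,\chi_D,1)\ne0$. Then the number of
$\ell|m$ with $\chi_D(\ell)=-1$ is congruent to $\delta$ modulo 2, and
$$
  \sqrt D\>\frac{L(g,1)}{\Omega_{\gamma_1}}\,\frac{L(g,\chi_D,1)}{\Omega_{\gamma_D}}
  \>\sim\>\bigl(\pm2\psi(\gamma_1,\gamma_D)\bigr)^\delta
  \prod_{\ell|m,\>\chi_D(\ell)=-1}c_\ell(g)\>.
$$
\end{proposition}

\begin{proof}
The product of the two root numbers is $\chi_D(-N'm)$, which gives the first
claim. For the second we may scale the vectors. Take $\gamma^\pm\in V_g^\pm$
rational over the Hecke field, with periods $\Omega^\pm$. For a fundamental
discriminant $D'$ put
$$
  \mathcal L(D')=\sqrt{D'}\,L(g,\chi_{D'},1)/\Omega^{\sgn D'}.
$$
By Shimura's rationality theorem, this lies in the Hecke field.

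Let $D_1>0>D_2$ be coprime fundamental discriminants prime to $N'm$, allowing
$D_1=1$. Suppose that the primes dividing $N'$ split in $K=\Q(\sqrt{D_1D_2})$ and
that $\mathcal L(D_1)\mathcal L(D_2)\ne0$. Let $d$ be the product of the $\ell|m$
inert in $K$. By the root numbers, it has an odd number of factors. Gross's
formula, in the form of \cite[Thm.~1.2]{CST}, reads for the genus character
$$
  L(g,\chi_{D_1},1)\,L(g,\chi_{D_2},1)=
  \frac{i\int\omega_g\wedge\bar\omega_g}{u_K^2\sqrt{|D_1D_2|}}\,\langle P,P\rangle\>.
$$
Here $\omega_g=2\pi i\,g\,dz$, the integral is over $X_0(N'm)(\C)$, and $2u_K$ is
the number of roots of unity in $K$. The vector $P$ is the $g$-component of an
integral combination of ideal classes, so $\langle P,P\rangle\sim\theta_d$.

The class of $\omega_g$ is $\Omega^+\gamma^++\Omega^-\gamma^-$, and that of
$\bar\omega_g$ is $\Omega^+\gamma^+-\Omega^-\gamma^-$. The cup product is
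$\pm\theta_1\psi$. Hence
$\int\omega_g\wedge\bar\omega_g=\pm2\Omega^+\Omega^-\theta_1\psi(\gamma^+,\gamma^-)$,
and by Lemma \ref{rt}
\begin{equation}\label{pair}
  \mathcal L(D_1)\mathcal L(D_2)\sim\pm2\psi(\gamma^+,\gamma^-)
  \prod\nolimits_{\ell|d}c_\ell(g)\>.
\end{equation}

For $D<0$, take $(D_1,D_2)=(1,D)$. For $D>0$, choose $D_2<0$ prime to $N'mD$,
with $\chi_{D_2}$ trivial at the primes dividing $N'$ and $\mathcal L(D_2)\ne0$.
To do so, prescribe $\chi_{D_2}$ at the primes of $m$ so that the root number is
$+1$. By \cite[Thm.~B]{FH}, some twist with this local behaviour has non-zero
central value. Now multiply \eqref{pair} for $(1,D_2)$ and for $(D,D_2)$.
\end{proof}

\section{Passing to the limit}\label{slimit}

We keep the notation of \S\ref{slevel}. Let $\Sel(Q)=0$, and let $g_n$ be the
newforms of Theorem \ref{approx}. We identify $V_{g_n}$ with $V_n=(V,\rho_n)$, and
use the same $\psi$ for $f$ and $g_n$. A lattice $T\subset V$ stable under $\rho$
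is stable under $\rho_n$ for almost all~$n$.

Consider the sequences $(a_n)$ in $R$ which, for almost all $n$, are analytic on
one closed disc about $0$ and have a limit in its supremum norm. Identify two of
them if they agree for almost all $n$. They form a ring $\cO$. It is local with
residue field $\Qp$, because a sequence with $\lim a_n(0)\ne0$ is invertible on a
smaller disc. Let $\cO_0\subset\cO$ be the subring of sequences of scalars. There
are local homomorphisms
$$
  \lim:\cO\to R,\qquad\qquad (X=0):\cO\to\cO_0\>.
$$
As $\Lambda$ is compact, every sequence in $\Lambda$ is an element of $\cO$. So
the sequences of complexes of \S\ref{sslim} give complexes over $\cO$.

\subsection{Zeta elements}

The complexes $\RG(\Qp,\bV_n)$ have minimal model $\cO^2[-1]$ over $\cO$, with
limit $H^1(\Qp,\bV_R)[-1]$.

\begin{lemma}\label{col}
Given $\bar\phi$, there is a linear form $(\phi_n):\cO^2\to\cO$ with the following
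properties. Almost every $\phi_n$ is a Coleman map for $g_n$. The limit $\phi$ is
a Coleman map for $f$ with reduction $\bar\phi$, and is non-zero on the zeta
elements of both $V$ and $V\otimes\chi$.
\end{lemma}

\begin{proof}
Take a generator of $H^1_f(\Qp,V_n)$ of norm one. It defines a good extension of
$\Qp$ by $V_n$, and the limit extension is good by Lemma \ref{liu}. As
$H^1_g(\Qp,V)=H^1_f(\Qp,V)$, the lines $H^1_f(\Qp,V_n)$ converge to
$H^1_f(\Qp,V)$.

By Theorem \ref{kato}(2), a generic lift $\phi$ of $\bar\phi$ with polynomial
coordinates is non-zero on both zeta elements. Adding to it suitable constants
that tend to zero gives the $\phi_n$.
\end{proof}

In the rest of this subsection and in the next, $D'$ is either $1$ or $D$. Put
$$
  U=V\otimes\chi_{D'},\qquad U_n=V_n\otimes\chi_{D'},\qquad
  \eps'_\fl=\eps_\fl\,\chi_{D'}(\fl),
$$
and fix a non-zero $\gamma\in V^{\sgn D'}$. Let $F_\ell\in\Gamma$ be the element
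with $\eta(F_\ell)=\eta(\ell)$ in the normalisation of Theorem \ref{kato}. Its
limit in $R$ is $F_\fl=\langle a_\fl\rangle^{\pm X}$.

\begin{lemma}\label{zetalim}
There are $\gamma_n\to\gamma$ in $V^{\sgn D'}$, depending only on $\gamma$, such
that the localisations at $p$ of the classes $z_n=z_S(g_n,D',\gamma_n)$ form an
element of $\cO^2$. Its limit is the localisation of
$$
  z_S(f,D',\gamma)\prod\nolimits_{\fl\in Q}(1-\eps'_\fl F_\fl)\>.
$$
\end{lemma}

\begin{proof}
Let $M=Nm_n$ and $c=1+6Mp|D|$. To an element of $\SL_2(\Z)$, Kato attaches an
integral class in the Iwasawa cohomology of $H^1(Y_1(M),\Zp)(1)$ over
$\Q(\mu_{|D'|p^\infty})$. We take both of his auxiliary integers to be $c$. The
dual exponentials of this class are given by the Hecke operator valued
$L$-function without the factors at $S_n$, applied to the Manin symbol of the
element and multiplied by $\mu=(c^2-cF_c^{\pm1})^2$
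\cite[Thm.~5.6, \S8.1, Thm.~9.6]{Kat}.

The Manin symbols generate $H^1(Y_1(M),\Zp)$. Fix a prime $q\equiv1\bmod N$
outside $S$. The trace to $Y_0(M)$ is surjective, and $T_q-q-1$ kills the cusps
of $X_0(M)$. So their composite maps into $H_n$, with image containing
$H_n'=(T_q-q-1)H_n$. For every $v\in H_n'$ we thus get a class
$$
  Z(v)\in H^1(G_{S_n},H_n\otimes\chi_{D'}\otimes\Lambda)\>.
$$
An equivariant map $\pi:H_n\to V_h$ is a linear combination of degeneracy maps
followed by projection. By the uniqueness in Theorem \ref{kato}(2), it sends
$Z(v)$ to $\mu\,z_{S_n}(h,D',\pi(v)^{\sgn D'})$.

As $V$ is irreducible, Theorem \ref{approx}(2) shows that $\pi_n(H'_n)$ contains
a fixed lattice. After scaling by constants, we may assume that $\pi_n$ and
$\pi_n'$ map into $T$, and that $\gamma=\pi_n(v_n)$ with $v_n\in H_n'$. Put
$\gamma_n=\pi'_n(v_n)^{\sgn D'}$. Then the integral classes
$\mu\,z_{S_n}(g_n,D',\gamma_n)$ and $\mu\,z_{S_n}(f,D',\gamma)$ agree modulo
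$p^{j_n}$, where $j_n\to\infty$.

It remains to cancel $\mu$ and the Euler factors. Let $K^\bullet$ be the finite
free complex for $\RG(\Qp,T\otimes\Lambda)$, formed with $\rho$ or with $\rho_n$;
the two agree modulo $p^{j_n}$. For a local class $z$, let
$[z]\in\bigwedge K^1$ be the exterior product of a representative with the images
of a basis of $K^0$. This does not depend on the representative. Since
$H^0(\Qp,V)=0$, the map $z\mapsto[z]$ is split injective over $\cO$.

Let $\alpha_\ell\in\Zp$ be the eigenvalue of $\Frob_\ell$ on $U$ that tends to
$\eps'_\fl$. The Euler factors at $Q$ are $P$ for $g_n$ and $P'P''$ for $f$, where
$$
  P=\prod(1-\eps'_\fl\ell^{-1}F_\ell),\quad
  P'=\prod(1-\alpha_\ell\ell^{-1}F_\ell),\quad
  P''=\prod(1-\alpha_\ell^{-1}F_\ell)\>.
$$
The Gauss norm on $\Lambda[1/p]$ is multiplicative, $\mu$ and $P$ have norm 1, and
$P-P'\to0$. So $[z_n]-P''[z_S(f,D',\gamma)]\to0$ in this norm, and the lemma
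follows.
\end{proof}

\subsection{Regulators}

Call $\fl$ \emph{active} for $U$ if $\eps'_\fl=1$. This means that the twist of
$g_n$ has split multiplicative reduction at $\ell_n$. Write
$u_S=u_S(f,D',\gamma)$ and $r=r(U)$.

\begin{proposition}\label{limit}\
\begin{enumerate}
\item[(a)] Suppose that no prime of $Q$ is active. Then $r(U_n)\equiv r\pmod2$
for almost all $n$. With suitable representatives modulo squares,
$$
  \lim u_S(g_n,D',\gamma_n)=2^{|Q|}\,u_S\>.
$$
\item[(b)] Suppose that $a_\fl$ has infinite order for every active $\fl$, and
that localisation $H^1_f(\Q,U)\to\bigoplus_{\fl\>\rm active}H^1(\fl,U[1])$ is an
isomorphism. With suitable representatives modulo squares,
$$
  \lim\frac{\phi_n(z_n)(0)}{\prod_{\fl\>\rm active}c_\ell(g_n)}
  \>\sim\>(\pm1)^r\,2^{|Q|-r}\,u_S\>.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit of the Selmer complexes.}
For an unramified $G_{\Q_\ell}$-module $L$, let $\cD(L)$ be the complex
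$\Frob_\ell-1:L(-1)\to L(-1)$ in degrees 1 and 2. It is the quotient of
$\RG(\Q_\ell,L)$ by the unramified cohomology. Let $U_n^\ell\subset U_n$ be the
line fixed by inertia. It is an eigenline of Frobenius, and tends to
$U^\fl=V^\fl\otimes\chi_{D'}$. Define a complex $C'$ over $\cO$ as the mapping
fibre of
$$
  \RG(G_{S_n},\bU_n)\longrightarrow\cO[-1]\oplus
  \bigoplus\nolimits_{\fl\in Q}\cD(\bU_n/\bU_n^\ell),
$$
where the first component is $(\phi_n)$. The first cohomology of inertia on $U_n$
is $(U_n/U_n^\ell)(-1)$. So the $n$th member of $C'$ becomes $C(U_n,\phi_n)$ over $R$.

Since $\rho_n\to\rho$, the limit of $C'$ may be computed with $\rho$ in place of
$\rho_n$. The triangle
$\RG(G_S,\bU)\to\RG(G_{S_n},\bU)\to\bigoplus\cD(\bU)$ then gives a triangle
\begin{equation}\label{triangle}
  C\longrightarrow\lim C'\longrightarrow\bigoplus\nolimits_{\fl\in Q}\cD(\bU^\fl_R),
  \qquad C=C(U,\phi)\>.
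\end{equation}
The term for $\fl$ is $R\to R$, with differential $\eps'_\fl F_\fl^{\pm1}-1$. It
is acyclic unless $\fl$ is active. So in case (a),
\begin{equation}\label{deta}
  \lim\det C'\doteq\Reg(U,\phi)\>.
\end{equation}

In case (b), pick $0\ne e_\fl\in U[1]$ for each active $\fl$, and identify $U^\fl$
with $\Qp(1)$ by $\psi(\,\cdot\,,e_\fl)$. The valuation and the invariant map give
bases of $H^1(\fl,\Qp(1))$ and $H^2(\fl,\Qp(1))$, which are the cohomology groups
of $\cD(U^\fl)$. In these bases $\det\cD(\bU_R^\fl)\doteq\pm(1-F_\fl)$. Let
$x_1,\ldots,x_r$ be the basis of $H^1_f(\Q,U)$. Let $\Theta$ be the invertible
matrix whose $(\fl,j)$th entry is the $e_\fl$-coordinate of $\lim x_j(\Frob_\ell)$.

By Poitou--Tate duality, the connecting map
$\bigoplus H^1(\fl,\Qp(1))\to H^2(\bar C)$ of \eqref{triangle} is $\pm$ the
transpose of localisation. Its matrix is $\pm\Theta^t$. Hence
\begin{equation}\label{bases}
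  H^1(\bar C')=H^1_f(\Q,U),\qquad
  H^2(\bar C')=\bigoplus\nolimits_{\fl\>\rm active}H^2(\fl,\Qp(1)),
\end{equation}
and we use these to define $\det C'$. On minimal models, the first map in
\eqref{triangle} is the identity modulo $X$ in degree 1. If $I$ is its component
in degree 2, then $\lim\det C'\doteq\det I\cdot\det C$. Moreover, $I$ is a minimal
model of the third term, once its source is identified by the connecting map.
Therefore
\begin{equation}\label{detb}
  \det\Theta\cdot\lim\det C'\doteq(\pm1)^r\Reg(U,\phi)
  \prod\nolimits_{\fl\>\rm active}(1-F_\fl)\>.
\end{equation}
In both cases $\lim\det C'\ne0$, by the choice of $\phi$ and the hypothesis on
$a_\fl$.

\emph{Step 2: interchanging the limits.}
Omit the component $(\phi_n)$ from the definition of $C'$. The resulting complex
has a minimal model $\cO^{k+1}\to\cO^k$. The local complexes at the primes
$q\ne p$ of $S$ are acyclic over $\cO$, and the one at $p$ has no $H^2$. For
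almost all $n$, these statements hold over the Tate algebra $\cA$ of one small
disc. Over $\cA$ the model then computes Kato's $\bH^1$ and $\bH^2$ for $U_n$.

The ring $\cA$ is a principal ideal domain, flat over $\Lambda$. So Theorem
\ref{kato}(3) and the proof of Lemma \ref{defu} give, after shrinking the disc
independently of $n$,
$$
  \phi_n(z_n)=v_n\cdot(\det C')_n,\qquad v_n\in\cA\>.
$$
The left-hand side converges by Lemma \ref{zetalim}, and $(\det C')_n$ has a
non-zero limit. The norm of $\cA$ is multiplicative, so $v_n$ converges in $\cA$.
By Lemma \ref{zetalim}, \eqref{deta} and \eqref{detb},
\begin{equation}\label{vlim}
  \lim v_n(0)=\begin{cases}2^{|Q|}\,u_S&\text{in case (a)},\\
  (\pm1)^r\,2^{|Q|-r}\,u_S\det\Theta&\text{in case (b)}.\end{cases}
\end{equation}
It remains to study $C'_0=C'\otimes\cO_0$, that is to put $X=0$ first.

\emph{Step 3: case (a).}
Frobenius tends to $-1$ on both $U_n/U_n^\ell$ and $U_n^\ell(-1)$. So over $\cO_0$
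the local condition of $C_0'$ at $\ell$ is the unramified cohomology of the
isotropic line $U_n^\ell$. At $p$ it is the isotropic line $H^1_f$.

The cup product on Selmer complexes is defined on lattices (after multiplication
by 2, if $p=2$), and is skew-symmetric up to homotopy \cite[Ch.~6]{Nek}. It
therefore gives a pairing $C_0'\otimes C_0'\to\cO_0[-3]$. This pairing is perfect,
as it is so on $\bar C'=\bar C$. Since 2 is a unit, we can make it skew-symmetric
on the minimal model by averaging.

In dual bases, the minimal model of $C'$ is then a sequence of $r\times r$
matrices $A_n(X)$ with $A_n(0)$ alternating. So $r(U_n)=\dim\ker A_n(0)$ has the
parity of $r$. For each $n$, a change of dual bases turns $A_n(0)$ into the direct
sum of a zero matrix and a standard symplectic matrix, which has determinant~1.
Hence $\det A_n$ is $\Reg(U_n,\phi_n)$ times the square of a unit. Thus $v_n(0)$
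represents $u_S(g_n,D',\gamma_n)$, and \eqref{vlim} proves (a).

\emph{Step 4: case (b).}
Let $\fl$ be active. Choose vectors $e_\ell\to e_\fl$ fixed by
$\Frob_\ell$ in $U_n$, and use them to define $c_\ell(g_n)$. Together with
$\psi(\,\cdot\,,e_\ell)$ they give exact sequences
$$
  0\longrightarrow\Qp(1)\longrightarrow U_n\longrightarrow\Qp\longrightarrow0
$$
of $G_{\Q_\ell}$-modules, whose Kummer classes have valuation $\pm c_\ell(g_n)$.

As $a_\fl\ne1$, the cohomology of $\Zp$ and of $\Zp(1)$ over $\Q_\ell$ has bounded
torsion. Over $\cO_0$ it is free of rank one, in degrees $0,1$ and $1,2$
respectively. The two connecting maps are cup products with the Kummer class. So
over $\cO_0$, the complex $\RG(\Q_\ell,U_n)$ is the direct sum of a complex in
degrees $0,1$ and the complex
$$
  H^1(\Q_\ell,\Qp)\xrightarrow{\ \pm c_\ell(g_n)\ }H^2(\Q_\ell,\Qp(1))
$$
in degrees $1,2$. The bases here are given by evaluation at Frobenius and by the
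invariant map.

Map $C'_0$ to the sum of these last complexes over the active primes. On the
cohomology \eqref{bases} of the special fibre, this map is $\Theta$ in degree 1
and the identity in degree 2. So it is a quasi-isomorphism, and
$$
  \det C'_0\doteq(\pm1)^r\det\Theta\prod\nolimits_{\fl\>\rm active}c_\ell(g_n)\>.
$$
Multiply this by \eqref{vlim}. The factor $\det\Theta$ occurs twice, and (b)
follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Note that the square classes in $\Qp^*$ are open. By \eqref{euler} and the
convergence $a_q(g_n)\to a_q(f)$ for $q|D$, we may drop the subscripts $S$
whenever we multiply the formulae of Proposition \ref{limit} for the two twists.
Write $\Pi$ for the left-hand side in the theorem. We may assume that $\Pi\ne0$.

\smallskip
Case 1: $f$ has no complex multiplication. The image of $\rho$ is open and
contains $\rho(\iota)$. So for either sign $\eps$ it contains an element with
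eigenvalues $\eps$ and $\eps a$, where $a$ is close to $-1$ and has infinite order.

Apply Lemma \ref{cheb} repeatedly, each time to a Selmer class that vanishes at
the primes already chosen. We get $r(V)$ auxiliary primes with
$(\eps_\fl,\chi(\fl))=(1,-1)$ at which $H^1_f(\Q,V)$ localises injectively.
In the same way we get $r(V\otimes\chi)$ primes with
$(\eps_\fl,\chi(\fl))=(-1,-1)$ for $V\otimes\chi$. The former are active only for
$V$, and the latter only for $V\otimes\chi$. Enlarge the set by Lemma \ref{kill};
the new primes are active for neither.

Proposition \ref{limit}(b) now applies to both twists. The primes that are active
for one of them are exactly those with $\chi(\fl)=-1$, and there are
$r'=r(V)+r(V\otimes\chi)$ of them. The form $\bar\phi_n$ is a non-zero multiple of
$\exp^*$, the same for both twists. So there are $k_n\in\Qp^*$ with
$$
  (\pm2)^{r'}\,\Pi\>\sim\>\lim\>\frac{k_n^2\,\sqrt D\,L(g_n,1)\,L(g_n,\chi,1)}
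  {\Omega_{\gamma_{1,n}}\Omega_{\gamma_{D,n}}\prod_{\chi(\fl)=-1}c_\ell(g_n)}\>.
$$
Almost all terms on the right are non-zero. By Proposition \ref{gross},
$r'\equiv\delta\pmod2$, and these terms lie in the square class of
$(\pm2\psi(\gamma_1,\gamma_D))^\delta$. The factors 2 cancel, and the theorem
follows.

\smallskip
Case 2: $f$ comes from an elliptic curve with complex multiplication. Apply Lemma
\ref{kill} to the empty set. We get a non-empty $Q$ with no active primes for
either twist. The forms $g_n$ have a prime of multiplicative reduction, so they
have no complex multiplication. As $\chi(\fl)=1$ for $\fl\in Q$, the discriminant
$D$ is admissible for them.

By Case 1 the theorem holds for $g_n$. By Proposition \ref{limit}(a), its
left-hand side for $g_n$ has representatives that tend to $4^{|Q|}\Pi$, and the
Selmer ranks for $g_n$ and $f$ have the same parities. So it holds for $f$. \qed

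\subsection{Application to elliptic curves over $\Q$}\label{ssell}

\begin{proof}[Proof of Theorem \ref{ithmtwist}]
Let $\Delta$ be the minimal discriminant of $E$. Under $E^D\cong E$ over
$\Q(\sqrt D)$, the form $\omega/\sqrt D$ is a N\'eron differential of $E^D$.
Define $\gamma_1$ and $\gamma_D$ by
$$
  [\omega]^+=\Omega(E)\,\gamma_1,\qquad
  [\omega]^{\sgn D}=\sqrt D\,\Omega(E^D)\,\gamma_D\>.
$$
They are equal if $D>0$. The zeta element of $E^D$ is $z_{\{p\}}(f,D,\gamma_D)$,
and its form $\bar\phi$ is $\sqrt D$ times that of $E$. So
$$
  \cS_p(E)\,\cS_p(E^D)\sim
  \frac{\sqrt D\>u(f,1,\gamma_1)\,u(f,D,\gamma_D)}{c(E)\,c(E^D)}\>.
$$

The two curves have the same Tamagawa numbers at the primes dividing $N$. At
$q|D$, the curve $E^D$ has type $I_0^*$ and Tamagawa number $|E(\F_q)[2]|$. This
is 2 if $\Delta$ is not a square modulo $q$, and 1 or 4 otherwise. All primes
dividing $\Delta$ split, so $\prod_{q|D}(\frac\Delta q)=\chi_D(\sgn\Delta)$. Thus
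$c(E)c(E^D)$ is twice a square if $D$ and $\Delta$ are both negative, and a square
otherwise.

Let $D<0$. Take the smallest real and imaginary periods of $\omega$, in
$\R_{>0}$ and $i\R_{>0}$. If $\Delta>0$ they form a basis of the period lattice,
and $\gamma_1,\gamma_D$ are half the dual basis. If $\Delta<0$ they span a
sublattice of index 2, and $\gamma_1,\gamma_D$ are the dual basis. So
$\psi(\gamma_1,\gamma_D)$ is $\pm\frac14$ or $\pm\frac12$ respectively, with the
same sign. By Theorem \ref{main}, there is a universal sign $\epsilon$ such that
$$
  \cS_p(E)\,\cS_p(E^D)\in\epsilon^\delta\cdot\Qp^2\>,
$$
and the assertion about ranks holds.

One example determines $\epsilon$. Let $E$ be the curve $y^2+y=x^3-x$ of
conductor 37 and rank one. Let $p=7$, a good ordinary prime with $\Reg_7(E)\ne0$
\cite{MST}. Choose $D<0$ as in the theorem with $L(E^D,1)\ne0$ \cite{FH}. Here
$\Delta>0$, so $i\int\omega\wedge\bar\omega=\frac12\sqrt{|D|}\,\Omega(E)\Omega(E^D)$.
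Heights over $\Q(\sqrt D)$ are twice those over $\Q$. The Gross--Zagier formula
\cite{GZ} therefore shows that
$$
  \frac{L'(E,1)}{\Omega(E)\Reg_\infty(E)}\cdot\frac{L(E^D,1)}{\Omega(E^D)}
$$
is a non-zero rational square. By \eqref{pgz}, it lies in the square class of
$\cS_7(E)\cS_7(E^D)$. Since $-1$ is not a square in $\Q_7$, we get $\epsilon=1$.
\end{proof}

\begin{corollary}\label{rankzero}
For every $E/\Q$ and $p$ there is a $D$ as in Theorem \ref{ithmtwist} with
$L(E^D,1)\ne0$. For any such $D$,
$$
  \cS_p(E)\in\frac{L(E^D,1)}{\Omega(E^D)\,c(E^D)}\cdot\Qp^2\>.
$$
If $\cS_p(E)\ne0$, then $(-1)^{\rk_p(E)}=w(E)$.
\end{corollary}

\begin{proof}
We have $w(E^D)=w(E)\sgn D$, so $D$ exists by \cite[Thm.~B]{FH}, and its sign is
$w(E)$. Also $\rk_p(E^D)=0$ by \cite[Thm.~14.2]{Kat}. Now apply Theorem
\ref{ithmtwist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithmsquare}]
The curve $E^D$ of Corollary \ref{rankzero} has Selmer corank zero. By \cite{OAI},
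it satisfies the Birch--Swinnerton-Dyer formula. So the quotient in the corollary
is $|\sha(E^D)|/|E^D(\Q)_{\rm tors}|^2$, a square by Cassels' theorem. The second
assertion follows from Lemma \ref{defu}, as a unit of $R$ is a square if its
constant term is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{icorord}]
At these primes, Mazur's main conjecture in $\Lambda[1/p]$ is equivalent to
Kato's \cite[\S17.13]{Kat}. It is proved in \cite{Rub} for curves with complex
multiplication, in \cite{YZ} for the other curves with $E[p]$ irreducible, and in
\cite{GV,CGS,KY} when $E[p]$ is reducible. The statement about Conjecture
\ref{mtt} follows from Remark \ref{ordinary} on comparing the coefficients of
$(s-1)^r$.
\end{proof}

\end{document}
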